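# A converse to the arcsine aging scheme for reversible dynamics of disordered systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayrard gave three conditions under which the clock process of a Markov jump process in a random environment converges to a subordinator, and deduced aging from them. We replace them by one weaker condition that involves no auxiliary time scale, and we show that it characterizes convergence of the correlation function along the trajectory. For reversible dynamics we then invert the whole scheme, without any independence or mixing assumption. For a large class of initial distributions, the condition is necessary for the clock to converge. For a conditioned Gibbs measure, it follows from convergence of the two-time correlation function alone, even an annealed one. Finally, normal aging from all such measures forces the aging function to be a mixture of arcsine laws. Counterexamples show that the restrictions on the initial distribution cannot be dropped.

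*Keywords:* aging, clock process, subordinators, reversibility.

*AMS Subject Classification:* 82C44, 60F17, 60K37, 60G51.

## 1. Introduction

We prove two kinds of results on aging. The first holds for all Markov jump processes and weakens the known criteria for convergence of the clock process. The second uses reversibility to recover these criteria from the aging behavior itself.

In the scheme of Ben Arous and Černý [BC], one shows that the time needed to make a given number of jumps converges to a stable subordinator, and then applies the Dynkin–Lamperti arcsine law. Building on Durrett and Resnick [DR], Gayrard [G1, Theorem 1.3] found general conditions, (A1)–(A3), for the first step. They were later adapted to blocked clocks [BG], to infinite graphs [GS] and to continuous time clocks [GS, G2]. Other sufficient conditions appear in [Ba, TZ], and the scheme is still the route to the arcsine law in recent work such as [CLMS]. All these results go in one direction:

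$$\text{conditions on the chain}\ \Longrightarrow\ \text{convergence of the clock}\ \Longrightarrow\ \text{aging}.$$

This leaves three questions. Are the conditions needed? Does an arcsine correlation function determine the clock? Why should an aging function be an arcsine law at all? For i.i.d. holding times the answers are contained in the Dynkin–Lamperti theorem. We give them for reversible dynamics.

The closest earlier converses come from semimartingale theory. There, convergence of compensators is necessary once the conditional laws of the process are required to converge [JS, K]. Theorem 1.1(i) is of this type and uses standard martingale tools. Our main results are Theorems 1.2 and 1.3, which make no assumption on conditional laws. A related use of reversibility, for Gaussian limits, is in [PU]. Our basic inequality is modeled on that of Kipnis and Varadhan [KV] and is proved with the forward–backward martingales of Lyons and Zheng [LZ].

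The rest of this section gives the setting and the statements. Theorems 1.1, 1.2 and 1.3 are proved in Sections 2, 3 and 4. Section 5 contains the counterexamples.

### 1.1. The setting

Let $X_n$ be a Markov jump process on $\mathcal V_n$, with holding rates $\lambda_n(x)>0$ and jump chain $J_n$, observed on a time scale $c_n$. Loops are allowed, and $\mathcal V_n$ may be any measurable space.

A *clock* is a Markov chain $(Y_k,Z_k)$ in $\mathcal V_n\times(0,\infty)$ whose transitions depend only on the current $Y_k$, and such that
$$T_k=Z_1+\dots+Z_k\to\infty\quad\text{a.s.}$$
We set $T_0=0$ and $N(t)=\min\{k:T_k>t\}$. The natural filtration is $(\mathcal F_k)$. We write $\mathcal P_\mu$ and $E_\mu$ when $Y_0$ has law $\mu$, and often omit the index $n$. There are two main examples.

**(D)** The *discrete clock* of [G1]. Here $Y_k=J_n(k)$ and $Z_k=e_k/(c_n\lambda_n(Y_k))$, where the $e_k$ are independent mean one exponential variables.

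**(B)** The *blocked clock* of [GS, G2]. Here $X_n$ is a time change of a continuous time chain $\tilde J_n$ with holding rates $\tilde\lambda_n$. For a block length $\vartheta_n$,
$$Y_k=\tilde J_n(k\vartheta_n),\qquad Z_k=c_n^{-1}\int_{(k-1)\vartheta_n}^{k\vartheta_n}\frac{\tilde\lambda_n}{\lambda_n}(\tilde J_n(s))\,ds .$$

A clock of type (D) or (B) is *reversible* if $J_n$, respectively $\tilde J_n$, has a reversible probability measure $\pi_n$. This covers every dynamics on a finite graph that satisfies detailed balance with respect to a landscape $\tau_n$.

The landscape has law $\mathbb P$. Except in Theorem 1.2(iii), its realization is fixed. Our conclusions therefore hold $\mathbb P$-almost surely, or (by passing to subsequences) in $\mathbb P$-probability, whenever the hypotheses do.

### 1.2. Aging

We use the correlation function
$$\mathcal C_n^\mu(t,s)=\mathcal P_\mu\big(\{T_k,\ k\ge0\}\cap(t,t+s)=\emptyset\big),\qquad t,s>0,$$
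written $\mathcal C_n^y$ when $\mu=\delta_y$. In case (D) it is the probability of not jumping during the interval, with age counted from the first jump. For $\mu=\pi_n$ it coincides, by stationarity, with the function studied in [G1].

Let $\mathcal K$ be the set of $[0,1]$-valued functions of $(t,s)$, modulo null sets, that do not increase when the interval $(t,t+s)$ grows. By Helly's theorem, $\mathcal K$ is compact for the metric
$$d(\mathcal C,\mathcal C')=\iint e^{-t-s}|\mathcal C-\mathcal C'|\,dt\,ds .$$
Convergence for $d$ is convergence at all continuity points of the limit.

Let $\mathcal B$ be the set of Laplace exponents $\Phi$ of possibly killed subordinators $S_\Phi$, normalized by $\Phi(1)=1$. It is compact for pointwise convergence, and $\min(1,\sigma)\le\Phi(\sigma)\le\max(1,\sigma)$. Let $\mathcal C_\Phi(t,s)$ be the probability that the range of $S_\Phi$ misses $(t,t+s)$.

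We call $\Phi$ *regular* if $\Phi(0+)=0$ and $\Phi(\infty)=\infty$, that is, if $S_\Phi$ is finite and strictly increasing. Then $\mathcal C_\Phi$ is continuous. For $\Phi(\sigma)=\sigma^\alpha$,
$$\mathcal C_\Phi(t,\rho t)=\mathrm{Asl}_\alpha\Big(\frac1{1+\rho}\Big),\qquad \mathrm{Asl}_\alpha(u)=\frac{\sin\pi\alpha}{\pi}\int_0^u x^{\alpha-1}(1-x)^{-\alpha}dx,$$
with $\mathrm{Asl}_0=1$ and $\mathrm{Asl}_1=0$ on $(0,1)$. See [Be, Chapter III].

### 1.3. Convergence of the clock process

For a sequence $a_n\to\infty$ put $S_n(t)=T_{\lfloor a_nt\rfloor}$. The arrow $\Rightarrow$ denotes weak convergence in the $J_1$ topology on $D([0,\infty))$. Set
$$q_u(y)=\mathcal P_y(Z_1>u),\qquad \nu_n^t(u)=\sum_{j<\lfloor a_nt\rfloor}q_u(Y_j).$$
Given initial distributions $\mu_n$ and a Lévy measure $\nu$, Gayrard's conditions ask the following for all $t>0$.

- **(A1)** $\nu_n^t(u)\to t\nu(u,\infty)$ in probability, at every continuity point $u>0$.
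- **(A2)** $\sum_{j<\lfloor a_nt\rfloor}q_u(Y_j)^2\to0$ in probability, for every $u>0$.
- **(A3)** $\int_0^\delta\nu_n^t(u)\,du\to0$ in probability, as $n\to\infty$ and then $\delta\to0$.

In [G1], (A3) is required in expectation, which is stronger.

Our conditions bear on the compensators
$$A_k^\sigma=\sum_{j<k}v_\sigma(Y_j),\qquad v_\sigma(y)=E_y\big[1-e^{-\sigma Z_1}\big],$$
and on an exponent $\Phi\in\mathcal B$.

**Condition (L).** For all $\sigma,t>0$, $\ A^\sigma_{\lfloor a_nt\rfloor}\to t\Phi(\sigma)$ in $\mathcal P_{\mu_n}$-probability.

**Condition (R).** For all $\sigma,t>0$,
$$\max_{k\le N(t)}\big|A_k^\sigma-\Phi(\sigma)A_k^1\big|\to0\quad\text{in }\mathcal P_{\mu_n}\text{-probability}.$$

Condition (L) is a law of large numbers. Condition (R) is only a ratio limit theorem, and $a_n$ does not appear in it. In (R) we also allow exponents $\Phi_n\in\mathcal B$ that depend on $n$ and on $Y_0$.

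A *time change of the clock* is a process $T_{k_n(\cdot)}$, where $k_n$ is a random nondecreasing right-continuous map of $[0,\infty)$ onto $\{0,1,\dots\}$. One example is $S_n$. Another is
$$S_n^*(t)=T_{\kappa(t)},\qquad\kappa(t)=\max\{k:A_k^1\le t\}.$$

**Theorem 1.1.** *Consider arbitrary clocks and arbitrary initial distributions $\mu_n$.*

*(i) Condition (R) holds with exponents $\Phi_n$ if and only if, for all $t>0$,*
$$\max_{k<N(t)}d\big(\mathcal C_n^{Y_k},\mathcal C_{\Phi_n}\big)\to0\quad\text{in probability}.\tag{1.1}$$
*In particular, (R) with a fixed $\Phi$ gives $\mathcal C_n^{\mu_n}\to\mathcal C_\Phi$. If (1.1) holds with a fixed $\mathcal C\in\mathcal K$ in place of $\mathcal C_{\Phi_n}$, then $\mathcal C=\mathcal C_\Phi$ for some $\Phi\in\mathcal B$.*

*(ii) If (R) holds with a regular $\Phi$, then $S_n^*\Rightarrow S_\Phi$.*

*(iii) If $\Phi(0+)=0$, then (L) implies both (R) and $S_n\Rightarrow S_\Phi$. If $\Phi$ is regular, these two properties together imply (L).*

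*(iv) If $\Phi(\sigma)=\int(1-e^{-\sigma u})\,\nu(du)$, then (L) is equivalent to the pair (A1), (A3), and it implies (A2).*

For $\nu\neq0$, the normalization $\Phi(1)=1$ only rescales $a_n$. So (iii) and (iv) contain [G1, Theorem 1.3], with (A2) removed.

### 1.4. The converse for reversible dynamics

For a reversible clock, set $V_r(x)=r/(r+c_n\lambda_n(x))$ in case (D) and $V_r=v_r$ in case (B). Define
$$\gamma_n^r(dx)=\frac{V_r(x)\,\pi_n(dx)}{\pi_n(V_r)},\qquad r>0 .$$
In case (D), on a finite graph,
$$\gamma_n^r(x)\ \propto\ \tau_n(x)\,\frac{c_n\lambda_n(x)}{r+c_n\lambda_n(x)} .$$
This is the Gibbs measure conditioned on the event that the process jumps before an independent exponential time of mean $c_n/r$.

Let $\zeta$ be an independent mean one exponential variable, and let $\mu\Pi$ be the law of $Y_{N(\zeta)}$ under $\mathcal P_\mu$. We call $(\mu_n)$ *warm* if $\gamma_n^1(B_n)\to0$ implies $\mu_n\Pi(B_n)\to0$ for all measurable sets $B_n$.

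**Remark.** The sequence $\gamma_n^1$ is warm, because it is invariant for $\Pi$; see (3.3). To obtain other examples, suppose that the law of $Y_l$ is at most $c\,\pi_n$. Summing over the values of $N(\zeta)$ gives, for $l'>l$,
$$\mu_n\Pi(B)\le\mathcal P_{\mu_n}\big(N(\zeta)\notin(l,l']\big)+c\,l'\,\pi_n(V_1)\,\gamma_n^1(B).\tag{1.2}$$
So $\mu_n$ is warm if $l=o(a_n)$, $a_n\pi_n(V_1)=O(1)$ and $S_n\Rightarrow S_\Phi$. The assumption on $Y_l$ holds for $\mu_n=\pi_n$. It holds for every $\mu_n$ if the chain mixes uniformly in $o(a_n)$ steps.

**Theorem 1.2.** *Consider reversible clocks and a regular exponent $\Phi$.*

*(i) Let $\mu_n$ be warm. Then some time change of the clock converges to $S_\Phi$ if and only if (R) holds. Moreover, $S_n\Rightarrow S_\Phi$ if and only if (L) holds.*

*(ii) Let $\mu_n=\gamma_n^1$. Then $\mathcal C_n^{\mu_n}\to\mathcal C_\Phi$ if and only if (R) holds.*

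*(iii) Let $\mu_n=\gamma_n^1$ and let $\Phi$ be deterministic. If $\mathbb E\,\mathcal C_n^{\mu_n}\to\mathcal C_\Phi$, then (R) holds in $\mathbb P$-probability. Hence $\mathcal C_n^{\mu_n}\to\mathcal C_\Phi$ and $S_n^*\Rightarrow S_\Phi$ in $\mathbb P$-probability.*

Thus, for warm initial distributions and infinite $\nu$, Conditions (A1)–(A3) as stated above are necessary as well as sufficient. By (ii), the two-time function determines the entire limiting range of the clock.

The next theorem assumes nothing about the form of the limit except scale invariance.

**Theorem 1.3.** *For reversible clocks the following are equivalent.*

*(a) (Normal aging.) For all $r,t,\rho>0$, $\ \mathcal C_n^{\gamma_n^r}(t,\rho t)$ converges to a limit $f_r(\rho)$ that does not depend on $t$.*

*(b) There are functions $\alpha_n:\mathcal V_n\to[0,1]$, whose laws under $\gamma_n^1$ converge to some $w$, such that (R) holds for $\mu_n=\gamma_n^1$ with $\Phi_n(\sigma)=\sigma^{\alpha_n(Y_0)}$.*

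*In that case*
$$f_r(\rho)=\frac{\int\mathrm{Asl}_\alpha\big(\frac1{1+\rho}\big)\,r^\alpha\,w(d\alpha)}{\int r^\alpha\,w(d\alpha)} .\tag{1.3}$$
*If $f_r=f_{r'}$ for some $r\ne r'$, then $w$ is a point mass and the aging function is a single arcsine law. If $w(\{0\})=0$, then $S_n^*$ converges to a stable subordinator whose index is drawn from $w$, index one being a pure drift.*

One might hope for such converses from every initial distribution, or at least from $\pi_n$. They are false.

**Proposition 1.4.** *Let $0<\alpha<1$. Each of the following occurs for reversible discrete clocks on finite connected graphs.*

*(a) Condition (R) holds with $\Phi(\sigma)=\sigma^\alpha$, but no choice of $a_n$ makes $S_n$ converge to a nonzero subordinator.*

*(b) The sequence $\mu_n=\pi_n$ is warm and $\mathcal C_n^{\pi_n}(t,\rho t)\to\mathrm{Asl}_\alpha(1/(1+\rho))$, but no time change of the clock converges to a nonzero subordinator.*

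*(c) For some initial distributions, $S_n$ converges to an $\alpha$-stable subordinator but (R) fails.*

*(d) Normal aging holds from $\gamma_n^r$ for every $r\in e^{2\pi\mathbb Z}$, but the aging function is not a mixture of arcsine laws.*

## 2. The ratio condition: proof of Theorem 1.1

We first relate the compensators to the correlation function (Subsection 2.1), and then to the clock (Subsection 2.2). The letter $c$ denotes constants that do not depend on $n$.

### 2.1. Convergence of the correlation function

For $\mathcal C\in\mathcal K$ and $\theta,\sigma>0$ set
$$\widehat{\mathcal C}(\theta,\sigma)=\frac\sigma\theta+\sigma(\theta-\sigma)\iint e^{-\theta t-\sigma s}\,\mathcal C(t,s)\,dt\,ds .$$
These functionals are continuous on the compact space $\mathcal K$ and separate its points. Hence $d(\mathcal C,\mathcal C')$ is uniformly small once the two transforms are close enough at a suitable finite set of pairs $(\theta,\sigma)$.

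Define
$$K_{\theta,\sigma}(y)=E_y\sum_{j\ge0}e^{-\theta T_j}v_\sigma(Y_j)=E_y\sum_{j\ge0}e^{-\theta T_j}\big(1-e^{-\sigma Z_{j+1}}\big).$$
The second sum telescopes when $\sigma=\theta$, so $K_{\theta,\theta}=1$. By concavity, $v_\sigma\le\max(1,\sigma/\theta)v_\theta$, and so $K_{\theta,\sigma}\le\max(1,\sigma/\theta)$. Moreover, $\sigma\mapsto K_{1,\sigma}(y)$ belongs to $\mathcal B$, and
$$E_yA^\sigma_{N(t)}\le e^tK_{1,\sigma}(y).\tag{2.1}$$

A gap of the range with left end $x$ and length $z$ contributes
$$e^{-\theta x}\big[(1-e^{-\sigma z})-\tfrac\sigma\theta(1-e^{-\theta z})\big]$$
to the second term of the transform. We sum over the gaps, using the compensation formula in the case of $S_\Phi$, and obtain
$$\widehat{\mathcal C_n^y}(\theta,\sigma)=K_{\theta,\sigma}(y),\qquad\widehat{\mathcal C_\Phi}(\theta,\sigma)=\frac{\Phi(\sigma)}{\Phi(\theta)} .\tag{2.2}$$

**Lemma 2.1.** *Fix $\theta,\sigma>0$, and let $\beta_n$ be uniformly bounded functions of $Y_0$. The following are equivalent.*

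*(a) For all $t$, $\ \max_{k\le N(t)}|A_k^\sigma-\beta_nA_k^\theta|\to0$ in probability.*

*(b) For all $t$, $\ \max_{k<N(t)}|K_{\theta,\sigma}(Y_k)-\beta_n|\to0$ in probability.*

**Proof.** Let $\Lambda=\sum_je^{-\theta T_j}v_\theta(Y_j)$. Given $\mathcal F_k$, the sum over $j\ge k$ has mean $e^{-\theta T_k}\le1$. Expanding the power gives $E\Lambda^p\le p!$. Put
$$b_j=e^{-\theta T_j}(v_\sigma-\beta_nv_\theta)(Y_j),\qquad B_k=\sum_{j<k}b_j,$$
$$R_k=E[B_\infty-B_k\mid\mathcal F_k]=e^{-\theta T_k}\big(K_{\theta,\sigma}(Y_k)-\beta_n\big).$$
Then $\sum_j|b_j|\le c\Lambda$ and $|R_k|\le ce^{-\theta T_k}$. Let $B^*=\sup_k|B_k|$ and $R^*=\sup_k|R_k|$. By the bound on $R_k$, (b) is equivalent to $\|R^*\|_2\to0$.

For $j<N(t)$ the weights $e^{-\theta T_j}$ are monotone and lie in $[e^{-\theta t},1]$. By Abel summation, the maximum in (a) and $\max_{k\le N(t)}|B_k|$ are within a factor $2e^{\theta t}$ of each other. Also $E\sum_{j\ge N(t)}|b_j|\le ce^{-\theta t}$. Since $E\Lambda^3\le6$, it follows that (a) is equivalent to $\|B^*\|_2\to0$.

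Doob's inequality for the martingale $B_k+R_k$ gives
$$\|R^*\|_2\le3\|B^*\|_2,\qquad\|B^*\|_2\le\|R^*\|_2+2\|B_\infty\|_2 .$$
Finally, $B_\infty^2=\sum_j\big(2b_j(B_\infty-B_j)-b_j^2\big)$. Hence $EB_\infty^2\le2E\sum_jb_jR_j\le c\|R^*\|_2$. ∎

**Proof of Theorem 1.1(i).** Condition (R) gives (a) for all $\theta,\sigma$, with $\beta_n=\Phi_n(\sigma)/\Phi_n(\theta)$. Then (b) and (2.2) give (1.1). Conversely, (1.1) gives (b) with $\theta=1$ and $\beta_n=\Phi_n(\sigma)$, hence (R).

Suppose (1.1) holds with a fixed $\mathcal C$. Then $\Phi=\widehat{\mathcal C}(1,\cdot)$ is the limit of $\mu_n(K_{1,\cdot})$, so it lies in $\mathcal B$. Lemma 2.1 gives (R) with this $\Phi$, and therefore $\mathcal C=\mathcal C_\Phi$. ∎

### 2.2. Convergence to subordinators

Let $W_k^\sigma=\sum_{1\le j\le k}(1-e^{-\sigma Z_j})$. Then $W^\sigma-A^\sigma$ is a martingale whose predictable bracket is at most $A^\sigma$.

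**Lemma 2.2.** *Assume (R), with exponents $\Phi_n$ converging in law to a possibly random $\Phi$ such that $\Phi(0+)=0$ a.s. Assume also that, for all $t$,*
$$\max_{k<N(t)}v_1(Y_k)\to0\quad\text{in probability}.\tag{2.3}$$
*Then $S_n^*\Rightarrow S_\Phi$. Assumption (2.3) is automatic if $\Phi$ is a.s. unbounded.*

**Proof.** Since $v_\sigma\le1$, Condition (R) gives $\Phi_n(\sigma)\max_{k<N(t)}v_1(Y_k)\le1+o(1)$ in probability. Letting $\sigma\to\infty$ proves the last claim.

Each $\kappa(t)$ is a stopping time. It is finite because $EW^1_{\kappa(t)}\le t$ while $W^1_\infty=\infty$. For $b\ge1$, optional stopping, (R) and bounded convergence give
$$(1-e^{-1})\,\mathcal P\big(N(b)\le\kappa(t)\big)\le EA^{1/b}_{N(b)\wedge\kappa(t)}\le t\,E\Phi(1/b)+o(1).$$
So $\kappa(t)<N(b)$ with high probability when $b$ is large. Now $s-v_1(Y_{\kappa(s)})<A^1_{\kappa(s)}\le s$. Hence, by (R) and (2.3), the bounded variables
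$$\delta_n=\sup_{s\le t}\big|A^\sigma_{\kappa(s)}-s\Phi_n(\sigma)\big|$$
tend to zero in $L^1$.

Fix $s<t$. For $r\in[s,t]$ let $x(r)=e^{-\sigma(S_n^*(r)-S_n^*(s))}$ and $f(r)=E[x(r)\mid\mathcal F_{\kappa(s)}]$. Compensation gives
$$f(r)=1-E\Big[\int_{(s,r]}x(r'-)\,dA^\sigma_{\kappa(r')}\ \Big|\ \mathcal F_{\kappa(s)}\Big].$$
Since $x$ is monotone, integration by parts yields
$$\Big|f(r)-1+\Phi_n(\sigma)\int_s^rf(r')\,dr'\Big|\le2E[\delta_n\mid\mathcal F_{\kappa(s)}].$$
By Gronwall's lemma, $f(t)-e^{-(t-s)\Phi_n(\sigma)}\to0$ in $L^1$. This identifies the finite-dimensional limits.

For uniformly bounded stopping times $\eta$ of $(\mathcal F_{\kappa(t)})$, optional stopping gives
$$E\big[1-e^{-(S_n^*(\eta+\varepsilon)-S_n^*(\eta))}\big]\le E\big[A^1_{\kappa(\eta+\varepsilon)}-A^1_{\kappa(\eta)}\big]\le\varepsilon+o(1).$$
Tightness follows from Aldous's criterion [A]. ∎

**Proof of Theorem 1.1(ii)–(iv).** Assertion (ii) is contained in Lemma 2.2.

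(iii) Assume (L). By monotonicity, the convergence is locally uniform in $t$. By (2.1), $EA^1_{N(b)}\le e^b$, so $N(b)/a_n$ is tight. This gives (R) and (2.3), hence $S_n^*\Rightarrow S_\Phi$. Let $\ell_n$ be the piecewise linear function with $\ell_n(k/a_n)=A_k^1$. It is an increasing homeomorphism, it tends to the identity locally uniformly in probability, and $S_n=S_n^*\circ\ell_n$. Therefore $S_n\Rightarrow S_\Phi$.

Conversely, assume (R) and $S_n\Rightarrow S_\Phi$ with $\Phi$ regular. Let $k=\lfloor a_nt\rfloor$. We have
$$W_k^\sigma=\sigma S_n(t)-\sum_{j\le k}\big(\sigma Z_j-1+e^{-\sigma Z_j}\big),$$
and the terms with $Z_j\le\delta$ add up to at most $\sigma^2\delta S_n(t)$. So $W_k^\sigma$ converges in law to the same functional of $S_\Phi$. That limit has mean $t\Phi(\sigma)$ and variance at most $t\Phi(\sigma)$.

By (2.1) and (i), the second moment of $W^\sigma-A^\sigma$ at time $k\wedge N(b)$ is at most $e^b\Phi(\sigma)+o(1)$. Together with (R), this gives
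$$\limsup_n\mathcal P\big(|A_k^1-t|>3\varepsilon\big)\le\mathcal P\big(S_\Phi(t)\ge b\big)+\frac{t+e^b}{\varepsilon^2\Phi(\sigma)} .$$
Let $\sigma\to\infty$ and then $b\to\infty$. We get $A_k^1\to t$, and (R) gives (L).

(iv) We have $A^\sigma_{\lfloor a_nt\rfloor}=\int_0^\infty\sigma e^{-\sigma u}\nu_n^t(u)\,du$. Under (A1), the integral over $[\delta,\infty)$ converges, by monotonicity of $\nu_n^t$. Condition (A3) controls the rest, so (L) holds.

Now assume (L). Along subsequences we may take the convergence to be almost sure for rational $\sigma$. The continuity theorem for Laplace transforms and the monotonicity of $\nu_n^t$ then give (A1). Condition (A3) follows from $\int_0^\delta\nu_n^t(u)\,du\le e\,\delta A^{1/\delta}_{\lfloor a_nt\rfloor}$ and $\delta\Phi(1/\delta)\to0$. Condition (A2) follows from $q_u\le v_1/(1-e^{-u})$ and $\max_{j<\lfloor a_nt\rfloor}v_1(Y_j)\to0$. ∎

We will also need to restart the clock at passage times.

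**Lemma 2.3.** *If some time change of the clock converges to $S_\Phi$, with $\Phi(0+)=0$, then $\mathcal C_n^{\mu_n\Pi^j}\to\mathcal C_\Phi$ for every $j\ge0$.*

**Proof.** Let $\zeta_1,\zeta_2,\dots$ be independent copies of $\zeta$. Let $G_0=0$, and let $G_j$ be the infimum of the part of the range beyond $G_{j-1}+\zeta_j$. By the strong Markov property, $\mathcal C_n^{\mu_n\Pi^j}(t,s)$ is the probability that the range misses $(G_j+t,G_j+t+s)$.

For nondecreasing unbounded paths, $J_1$ convergence implies local Hausdorff convergence of the closed ranges. The infimum beyond a level depends continuously on the range and the level, unless the level is the left end of a gap. There are countably many gaps and the $\zeta_i$ have densities. So, for almost every $(t,s)$, the probability above converges to its analogue for $S_\Phi$. By the strong Markov property of $S_\Phi$, this analogue is $\mathcal C_\Phi(t,s)$. ∎

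## 3. Reversible clocks: proof of Theorem 1.2

### 3.1. An energy inequality

In both (D) and (B), a step of the clock consists of a jump with a Markov kernel $P$, followed by a holding phase. The holding phase has a Markov kernel $Q(x,dy,dz)$ that gives the final position $y$ and the elapsed time $z$. The measures $\pi(dx)P(x,dy)$ and $\pi(dx)Q(x,dy,dz)$ are symmetric in $(x,y)$. In case (D), $Q$ does not change the position. In case (B), $P$ is the identity.

Only this structure is used from now on. We multiply $\pi$ by a constant so that $\pi(V_1)=1$, and write $\langle f,g\rangle=\pi(fg)$. In Subsections 3.1 and 3.2 the measure $\pi$ may be $\sigma$-finite.

Put
$$D_\theta f(x)=\int Q(x,dy,dz)\,e^{-\theta z}f(y),\qquad H_\theta=\sum_{j\ge0}P(D_\theta P)^j .$$
Both kernels are symmetric. We have $V_\theta=1-D_\theta1$, $\ v_\sigma=PV_\sigma$ and $K_{\theta,\sigma}=H_\theta V_\sigma$. In particular $H_\theta V_\theta=1$. Define
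$$\phi_n(r)=\pi(V_r),\qquad F_n(r,\theta,\sigma)=\langle V_r,H_\theta V_\sigma\rangle=\phi_n(r)\,\widehat{\mathcal C_n^{\gamma^r}}(\theta,\sigma).$$
Then $\phi_n\in\mathcal B$, and
$$F_n(r,\theta,\sigma)=F_n(\sigma,\theta,r),\qquad F_n(\theta,\theta,\sigma)=\phi_n(\sigma).\tag{3.1}$$
For fixed $r$, the densities of $\gamma^r$ and $\gamma^1$ with respect to each other are bounded uniformly in $n$.

Fix $\theta$ and let $N=N(\zeta/\theta)$. Since $\sum_j(D_\theta P)^jV_\theta=V_\theta+D_\theta H_\theta V_\theta=1$, symmetry gives
$$E_{\gamma^\theta}\sum_{j<N}f(Y_j)=\frac{\langle V_\theta,\sum_j(PD_\theta)^jf\rangle}{\phi_n(\theta)}=\frac{\pi(f)}{\phi_n(\theta)} .\tag{3.2}$$
Applying this to $P(D_0-D_\theta)f$ shows that
$$Y_N\text{ has law }\gamma^\theta\text{ under }\mathcal P_{\gamma^\theta}.\tag{3.3}$$

**Proposition 3.1.** *Let $W$ be a finite linear combination of the functions $V_\sigma$. Put $u=H_\theta W$ and $g=W-V_\theta u$. Let $\mathcal R=\langle g,Pg\rangle$ in case (D) and $\mathcal R=0$ in case (B). Then*
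$$\pi(V_\theta u^2)+\frac{\phi_n(\theta)}{32}\,E_{\gamma^\theta}\max_{k<N}\big(u(Y_k)-u(Y_0)\big)^2\ \le\ \langle W,H_\theta W\rangle-\mathcal R .\tag{3.4}$$

**Proof.** Let $M=N$ in case (D) and $M=N-1$ in case (B). Under $\mathcal P_{\gamma^\theta}$, the law of $(Y_0,\dots,Y_M)$ is invariant under reversal. Indeed, up to the factor $1/\phi_n(\theta)$, a path $(x_0,\dots,x_m)$ has weight
$$\pi(dx_0)V_\theta(x_0)\prod_{i=1}^mP(x_{i-1},dx_i)\prod_{i=1}^{m-1}\big(1-V_\theta(x_i)\big)\,V_\theta(x_m)$$
in case (D), and weight $\pi(dx_0)V_\theta(x_0)\prod_{i=1}^mD_\theta(x_{i-1},dx_i)\,V_\theta(x_m)$ in case (B).

Let $\mathcal G_k$ be generated by $\mathcal F_k$ and the events $\{N>j\}$, $j\le k$. Put $\xi_k=(u(Y_k)-u(Y_{k-1}))1_{\{k\le M\}}$. By the lack of memory of $\zeta$,
$$E[\xi_k\mid\mathcal G_{k-1}]=b(Y_{k-1})1_{\{k-1<N\}},$$
where $b=Pu-u$ in case (D) and $b=D_\theta u-(1-V_\theta)u$ in case (B). The equation $u=PW+PD_\theta u$ shows that $b=-Pg$ in both cases. Note that $u$ is bounded and $b\in L^1(\pi)$.

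Let $\mathcal E=E\sum_k\xi_k^2$. We expand $u(Y_{M\wedge m})^2-u(Y_0)^2$ in the increments $\xi_k$, take expectations, and let $m\to\infty$. Reversal and (3.2) give $0=\mathcal E+2\langle u,b\rangle/\phi_n(\theta)$. Since $Pu=u-Pg$ in case (D), we obtain in both cases
$$\tfrac12\phi_n(\theta)\,\mathcal E=\langle Pu,g\rangle=\langle u,g\rangle-\mathcal R=\langle W,H_\theta W\rangle-\pi(V_\theta u^2)-\mathcal R .\tag{3.5}$$

For $k\le M$ let $m_k=u(Y_k)-u(Y_0)-\sum_{j<k}b(Y_j)$. These are values of the martingale obtained by compensating $\sum_j\xi_j$. So $\|\max_k|m_k|\|_2\le2\sqrt{\mathcal E}$. The same bound holds for the variables $m'_k$ built from the reversed path. For $k\le M$,
$$2\big(u(Y_k)-u(Y_0)\big)=m_k-(m'_M-m'_{M-k})+b(Y_0)-b(Y_k).$$
By Jensen's inequality, $E\sum_{j<N}b(Y_j)^2\le\mathcal E$. Hence $\|\max_{k<N}|u(Y_k)-u(Y_0)|\|_2\le4\sqrt{\mathcal E}$. Together with (3.5), this is (3.4). ∎

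### 3.2. From the correlation function to the ratio condition

**Proof of Theorem 1.2(ii).** One direction is Theorem 1.1(i). For the other, assume $\mathcal C_n^{\gamma^1}\to\mathcal C_\Phi$. By (2.2) and (3.1),
$$F_n(1,\theta,\sigma)\to\Phi(\sigma)/\Phi(\theta),\qquad\phi_n(\sigma)\to\Phi(\sigma).$$
Fix $\theta$ and take $W=V_1-V_\theta/\phi_n(\theta)$. Then $u=K_{\theta,1}-1/\phi_n(\theta)$ and
$$\langle W,H_\theta W\rangle=F_n(1,\theta,1)-\frac1{\phi_n(\theta)}\to0 .$$
Moreover $|g|\le cV_1$, and $P\le H_\eta$ for every $\eta>0$. So, with $c$ independent of $\eta$,
$$\limsup_n|\mathcal R|\le c\lim_nF_n(1,\eta,1)=\frac c{\Phi(\eta)} .$$
Since $\Phi$ is unbounded, $\mathcal R\to0$.

By (3.4), $\max_{k<N}|K_{\theta,1}(Y_k)-1/\Phi(\theta)|\to0$ in probability under $\mathcal P_{\gamma^\theta}$, hence under $\mathcal P_{\gamma^1}$. The time $\zeta/\theta$ is independent of the clock and exceeds $t$ with probability $e^{-\theta t}$. So we may replace $N$ by $N(t)$. Lemma 2.1 now gives
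$$\max_{k\le N(t)}\big|A_k^1-A_k^\theta/\Phi(\theta)\big|\to0 .$$
As $\theta$ is arbitrary, this is (R). ∎

**Proof of Theorem 1.2(iii).** Adjoin the environment $\omega$ to the state, as a coordinate that never moves. The resulting clock has the structure of Subsection 3.1 for the $\sigma$-finite measure $\mathbb P(d\omega)\,\pi_n^\omega(dx)/\pi_n^\omega(V_1)$. Its measure $\gamma^1$ is $\mathbb P(d\omega)\,\gamma_n^{1,\omega}(dx)$, and its correlation function is $\mathbb E\,\mathcal C_n^{\gamma_n^1}$. The preceding proof gives (R) under the joint law, which is (R) in $\mathbb P$-probability. The rest follows from Theorem 1.1. ∎

### 3.3. Warm initial distributions

**Proof of Theorem 1.2(i).** By Theorem 1.1(ii) and (iii), it suffices to prove (R), assuming that some time change of the clock converges to $S_\Phi$. Write $\gamma=\gamma_n^1$ and $N=N(\zeta)$. We will construct a nearby reversible clock to which assertion (ii) applies.

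*Step 1: an almost invariant density.* By Lemma 2.3, we can choose $\ell=\ell_n\to\infty$ so slowly that
$$\max_{j\le\ell}d\big(\mathcal C_n^{\mu_n\Pi^j},\mathcal C_\Phi\big)\to0.$$
Let $f$ be the density, with respect to $\gamma$, of the absolutely continuous part of $\mu_n\Pi$, truncated at $\sqrt\ell$. Then $f\gamma\le\mu_n\Pi$, and $\gamma(f)\to1$ because $\mu_n$ is warm.

By (3.3), $\Pi$ preserves $\gamma$. Let $\Pi^*$ be its adjoint in $L^2(\gamma)$, and put
$$\bar f=\frac1\ell\sum_{j<\ell}\Pi^{*j}f,\qquad h=\Pi\bar f .$$
The measure $\bar f\gamma$ is within $o(1)$, in total variation, of $\ell^{-1}\sum_{j=1}^\ell\mu_n\Pi^j$. Also
$$E_\gamma\big(\bar f(Y_N)-\bar f(Y_0)\big)^2=2\gamma\big(\bar f(\bar f-\Pi^*\bar f)\big)\le2/\sqrt\ell .$$
On $\{k<N\}$ we have $h(Y_k)-\bar f(Y_0)=E[\bar f(Y_N)-\bar f(Y_0)\mid\mathcal G_k]$. Doob's inequality, together with (3.3) for the index $k=N$, gives
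$$\gamma(|h-\bar f|)\to0,\qquad E_\gamma\max_{k\le N}|h(Y_k)-h(Y_0)|\to0 .\tag{3.6}$$
In particular $\gamma(h)\to1$, and the correlation function started from $h\gamma/\gamma(h)$ tends to $\mathcal C_\Phi$.

*Step 2: slicing.* We borrow the auxiliary variable of slice sampling [N]. Equip the set $\{(x,\eta):0<\eta<h(x)\}$ with the finite measure $\pi(dx)\,d\eta$. Define a new clock on this set by keeping $\eta$ fixed and suppressing every move of $P$ or $Q$ that ends in $\{h\le\eta\}$. A suppressed move of $Q$ still takes its time $z$.

The new kernels are symmetric and of the same type, and $V_\sigma$ is unchanged. By Poincaré recurrence, the new clock diverges from almost every starting point. We discard the other starting points. The new measure $\gamma^1$ is $\gamma(dx)\,d\eta/\gamma(h)$, whose first marginal is $h\gamma/\gamma(h)$.

Start from this measure, and couple the two clocks so that they agree before $\tau=\min\{k:h(Y_k)\le\eta\}$. Integrating over $\eta$ and using (3.6), we get
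$$\mathcal P(\tau\le N)\le\gamma(h)^{-1}E_\gamma\max_{k\le N}|h(Y_k)-h(Y_0)|\to0 .$$
Hence $\mathcal P(\tau\le N(t))\to0$ for every $t$. So the correlation function of the new clock tends to $\mathcal C_\Phi$. By Subsection 3.2, the new clock satisfies (R).

At a point $(y,\eta)$, the functions $v_\sigma$ of the two clocks differ by at most $\mathcal P_y(h(Y_1)\le\eta)$. The sum of these bounds along the path, over $j<N(t)\wedge\tau$, has mean $\mathcal P(\tau\le N(t))$. Therefore the original clock satisfies (R) when started from $h\gamma/\gamma(h)$. By (3.6), it also does when started from $\bar f\gamma/\gamma(\bar f)$.

*Step 3: return to $\mu_n$.* Hopf's maximal ergodic lemma [Kr] states that, for a positive $L^1$-contraction $U$ and an integrable function $\psi$, the integral of $\psi$ over $\{\max_{m\le\ell}\sum_{j<m}U^j\psi>0\}$ is nonnegative. For $U=\Pi^*$ and $\psi=\delta-f$, this set contains $\{\bar f<\delta\}$. Hence $\gamma(f1_{\{\bar f<\delta\}})\le\delta$.

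Suppose that $\gamma(\bar f1_{B_n})\to0$. Then $\gamma(B_n\cap\{\bar f\ge\delta\})\to0$, and warmness gives $\limsup_n\mu_n\Pi(B_n)\le\delta$ for every $\delta>0$. So $\mu_n\Pi$ is contiguous to $\bar f\gamma$, and (R) holds from $\mu_n\Pi$.

For $m\ge1$, the law of $Y_{N(\zeta/m)}$ under $\mathcal P_{\mu_n}$ is at most $m\,\mu_n\Pi$. Thus (R) holds for the clock restarted at $N(\zeta/m)$. The steps before this time contribute at most $2\max(1,\sigma)A^1_{N(\zeta/m)}$ to the maximum in (R). By Lemma 2.3 with $j=0$,
$$E_{\mu_n}A^1_{N(\zeta/m)}=\mu_n(K_{m,1})\to1/\Phi(m).$$
Letting $m\to\infty$ proves (R) from $\mu_n$. ∎

## 4. Normal aging: proof of Theorem 1.3

We will show that scale invariance and symmetry make the two-point function of $\sigma\mapsto K_{1,\sigma}$ depend only on the product of its arguments. The following lemma turns this into a pointwise statement.

**Lemma 4.1.** *Let $\Gamma$ be a finite symmetric measure on $\mathcal B^2$, with coordinates $(U,U')$, such that $\int U(r)U'(\sigma)\,d\Gamma$ depends only on $r\sigma$. Suppose there is a finite measure $\mathfrak m$ on $[0,1]$ such that, for all finite real linear combinations,*
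$$\int\Big(\sum_i\beta_iU(\sigma_i)\Big)^2d\Gamma\le\int\Big(\sum_i\beta_i\sigma_i^\alpha\Big)^2\mathfrak m(d\alpha).\tag{4.1}$$
*Then $U$ is a power function, $\Gamma$-almost everywhere.*

**Proof.** The functions $\alpha\mapsto\sigma^\alpha$ span a dense subspace of $L^2(\mathfrak m)$. By (4.1), the map $\sigma^\alpha\mapsto U(\sigma)$ extends to a contraction from complex $L^2(\mathfrak m)$ to $L^2(\Gamma)$. Hence $z\mapsto U(e^z)$ extends to an entire $L^2(\Gamma)$-valued function of norm at most $ce^{|\mathrm{Re}\,z|}$. By symmetry, the same holds for $U'$.

Fix $s\in\mathbb R$. Then
$$G(z)=U(e^{s-z})\,U'(e^z)$$
is an entire $L^1(\Gamma)$-valued function of exponential type, and it is bounded on the imaginary axis. On the real axis $G\ge0$, so its norm equals its integral, which is constant by assumption.

We compose $G$ with a bounded linear functional and apply the Phragmén–Lindelöf principle in each quadrant. This shows that $G$ is bounded, so it is constant by Liouville's theorem.

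Thus $U(\sigma/r)U'(r)=U(\sigma)$ almost everywhere, first for rational $r,\sigma$ and then, by continuity, for all $r,\sigma$. Taking $r=\sigma$ gives $U'=U$. So $U$ is continuous and multiplicative. ∎

**Proof that (a) implies (b).**

*Step 1: the limit of $F_n$.* The transform of $(t,s)\mapsto f_r(s/t)$ depends only on $\sigma/\theta$. By (3.1), $\phi_n(\sigma)=F_n(1,1,\sigma)$ converges to $\phi(\sigma)$ for some $\phi\in\mathcal B$. Hence $F_n$ has a limit $F$, and $F(r,\theta,\sigma)=F(r,r,r\sigma/\theta)$. Using (3.1) again,
$$F_n(r,\theta,\sigma)\to\phi(r\sigma/\theta).\tag{4.2}$$

*Step 2: the exponent.* Put $u_\sigma=K_{1,\sigma}$ and $\alpha_n=\log_2u_2\in[0,1]$. Define
$$\Gamma_n(dx,dy)=\pi(dx)\int_{z>0} ze^{-z}\,Q(x,dy,dz).$$
This measure is symmetric. Its marginal has the form $V'\pi$ with $V'\le V_1$.

As a function of $\theta$, $F_n$ is the Laplace transform of a positive measure. So it may be differentiated term by term, and by convexity the derivatives converge in (4.2). Differentiating at $\theta=1$ gives
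$$\int u_r(x)u_\sigma(y)\,\Gamma_n(dx,dy)\to\psi(r\sigma),\qquad\psi(\sigma)=\sigma\phi'(\sigma).$$

Let $\Gamma$ be a limit point of the images of $\Gamma_n$ under $(x,y)\mapsto(u_\cdot(x),u_\cdot(y))\in\mathcal B^2$. It satisfies the first assumption of Lemma 4.1. Moreover,
$$\int\Big(\sum_i\beta_iU(\sigma_i)\Big)^2d\Gamma\le\sum_{i,j}\beta_i\beta_j\,\chi(\sigma_i\sigma_j).$$
In case (D) this holds with $\chi=\psi$, because $\Gamma_n$ is carried by the diagonal. In case (B) it holds with $\chi=\phi$, by (3.4) and (4.2).

Widder's theorem [W] states that a continuous function $k$ on $\mathbb R$ for which the kernel $k(s+t)$ is positive semidefinite is the two-sided Laplace transform of a positive measure. Hence $\chi(\sigma)=\int\sigma^\alpha\,\mathfrak m(d\alpha)$. Since $\chi(\sigma)\le\max(1,\sigma)$, the measure $\mathfrak m$ is finite and carried by $[0,1]$. So Lemma 4.1 applies to every limit point, and
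$$\pi\big(V'\,|u_\sigma-\sigma^{\alpha_n}|\big)\to0 .\tag{4.3}$$

We now replace $V'$ by $V_1$. The function $u_\sigma-1$ has constant sign. Hence $\pi(V_\varepsilon|u_\sigma-1|)\to|\phi(\varepsilon\sigma)-\phi(\varepsilon)|$, and therefore
$$\lim_{\varepsilon\to0}\lim_n\pi\big(V_\varepsilon|u_\sigma-1|\big)=0 .\tag{4.4}$$
Distinguishing $z\le1/\varepsilon$ from $z>1/\varepsilon$ gives $V_1\le e^{1/\varepsilon}V'+2V_\varepsilon$. Also $|u_\sigma-\sigma^{\alpha_n}|\le|u_\sigma-1|+c|u_2-1|$. So (4.3) and (4.4) yield
$$\gamma^1\big(|u_\sigma-\sigma^{\alpha_n}|\big)\to0 .\tag{4.5}$$
Since $\gamma^1(u_\sigma)=\phi_n(\sigma)$, the law of $\alpha_n$ converges to the probability measure $w$ determined by $\int\sigma^\alpha\,w(d\alpha)=\phi(\sigma)$.

*Step 3: the exponent is conserved.* Apply Proposition 3.1 with $\theta=1$ and $W=V_\sigma$. By (4.2) and (4.5), both $\langle W,H_1W\rangle$ and $\pi(V_1u_\sigma^2)$ tend to $\phi(\sigma^2)$.

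We check that $\mathcal R\to0$ in case (D). For $\varepsilon<1$, the function $g=V_\sigma-V_1u_\sigma$ satisfies
$$|g|\le cV_1,\qquad|g|\le|V_\sigma-V_1|+c(V_1-V_\varepsilon)+V_\varepsilon|u_\sigma-1| .$$
For $0<r<r'$ and any $\theta$,
$$\langle V_1,P(V_{r'}-V_r)\rangle\le\langle V_1,H_\theta(V_{r'}-V_r)\rangle\to\phi(r'/\theta)-\phi(r/\theta).$$
The right side tends to zero as $\theta\to\infty$, so the left side tends to zero as $n\to\infty$. It follows that $\limsup_n|\mathcal R|\le c\lim_n\pi(V_\varepsilon|u_\sigma-1|)$, and (4.4) gives $\mathcal R\to0$.

Now (3.4) and (4.5) show that $\max_{k<N(t)}|u_\sigma(Y_k)-\sigma^{\alpha_n(Y_0)}|\to0$ in probability. By Lemma 2.1, (b) holds. ∎

**Proof of the remaining assertions.** Assume (b). Then (R) holds from every $\gamma^r$. By Theorem 1.1(i), $K_{\theta,\sigma}-(\sigma/\theta)^{\alpha_n}\to0$ in $\gamma^r$-probability. By (3.1),
$$\phi_n(r)\,\gamma^r(\theta^{-\alpha_n})=F_n(r,\theta,1)+o(1)=F_n(1,\theta,r)+o(1)\to\int(r/\theta)^\alpha\,w(d\alpha).$$
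So the law of $\alpha_n$ under $\gamma^r$ tends to the probability measure $w_r$ proportional to $r^\alpha w(d\alpha)$. Hence the transform of $\mathcal C_n^{\gamma^r}$ tends to $\int(\sigma/\theta)^\alpha\,w_r(d\alpha)$. This is the transform of the continuous function (1.3), which proves (a) and (1.3).

If $f_r=f_{r'}$, then $w_r=w_{r'}$. So $(r/r')^\alpha$ is $w$-almost surely constant, and $w$ is a point mass. The last assertion of the theorem follows from Lemma 2.2. ∎

## 5. Trap models on coupled complete graphs: proof of Proposition 1.4

### 5.1. The model

Take a finite graph $I$ with combinatorial Laplacian $\Delta\ge0$, a positive probability vector $(m_i)_{i\in I}$, and nonzero finite functions
$$\Psi_i(\sigma)=\int_0^\infty\frac\sigma{\sigma+\lambda}\,h_i(\lambda)\,d\lambda,\qquad h_i\ge0 .\tag{5.1}$$
The power $\sigma^\alpha$ has this form, with $h(\lambda)=\pi^{-1}\sin(\pi\alpha)\lambda^{\alpha-1}$.

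Choose finitely supported probability measures $\eta_{n,i}$ on $(0,\infty)$ such that
$$nm_i\int\frac\sigma{\sigma+\lambda}\,\eta_{n,i}(d\lambda)\to\Psi_i(\sigma).$$
To obtain them, discretize $h_i(\lambda)\,d\lambda/(nm_i)$ on a slowly growing interval and put the remaining mass at $\lambda=n^2$.

The vertices are the pairs $(i,\lambda)$ with $\lambda$ in the support of $\eta_{n,i}$. The holding rate at $(i,\lambda)$ is $\lambda$, and $c_n=1$. At each jump, the label $i$ moves to each of its neighbors with probability $1/(nm_i)$ and otherwise stays. The new rate is drawn from $\eta_{n,j}$, where $j$ is the new label. This chain is reversible for $\pi_n(i,\lambda)=m_i\eta_{n,i}(\lambda)$.

The functions $v_\sigma$ and $K_{\theta,\sigma}$ depend only on the label, and
$$v_\sigma(i)=\frac{\Psi_i(\sigma)+o(1)}{nm_i}.\tag{5.2}$$
Conditioning on the first step shows that $K_{\theta,\sigma}$ converges to the solution $k$ of
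$$\big(\Delta+\mathrm{diag}\,\Psi(\theta)\big)k=\Psi(\sigma).\tag{5.3}$$

### 5.2. The examples

**Proof of (a).** Let $I$ be a single edge, $m=(\frac12,\frac12)$, $\Psi_1=\sigma^\alpha$, $\Psi_2=2\sigma^\alpha$ and $\mu_n=\pi_n$. Condition (R) follows from (5.2) and (2.1). On the other hand,
$$Ee^{-T_{\lfloor nt\rfloor}}\to\tfrac12\,\mathbf 1^{\mathsf T}e^{-2t(\Delta+\mathrm{diag}(1,2))}\,\mathbf 1 .$$
The matrix $\Delta+\mathrm{diag}(1,2)$ is positive definite and $\mathbf 1$ is not one of its eigenvectors. So the limit is not an exponential function of $t$. This excludes every limit point of $a_n/n$ in $(0,\infty)$. The limit points $0$ and $\infty$ give $S_n(t)\to0$ and $S_n(t)\to\infty$, respectively. ∎

**Proof of (b).** Let $I$ be the path $1-2-3$. Fix $0<\varepsilon<\sin^2\pi\alpha$, and put $p=2(1-\varepsilon)/3$ and $m=(p/2,\,p/2,\,1-p)$. Take
$$\Psi_1=\sigma^\alpha-\frac{\varepsilon\sigma^\alpha}{1+p\sigma^\alpha},\qquad\Psi_2=\sigma^\alpha+\frac{\varepsilon\sigma^\alpha}{1+p\sigma^\alpha},\qquad\Psi_3=\sigma^\alpha .$$
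By Stieltjes inversion, $\sigma^\alpha/(1+p\sigma^\alpha)$ has the form (5.1). Its density is that of $\sigma^\alpha$ divided by $|1+p\lambda^\alpha e^{i\pi\alpha}|^2$, and this divisor is at least $\sin^2\pi\alpha$. So all three functions are admissible. By (5.2), $EN(\zeta)=O(n)$ and $\pi_n(V_1)=O(1/n)$. Hence $\pi_n$ is warm by (1.2).

Write $x=\theta^\alpha$. Direct substitution shows that $(\Delta+\mathrm{diag}\,\Psi(\theta))g=m$ is solved by
$$g_1=g_2=\frac{1+px}{x(2x+3)},\qquad g_3=\frac{1+2(1-p)x}{x(2x+3)} .$$
By (5.3),
$$\pi_n(K_{\theta,\sigma})\to\sum_im_ik_i=\sum_ig_i\Psi_i(\sigma)=(2g_1+g_3)\,\sigma^\alpha=(\sigma/\theta)^\alpha .\tag{5.4}$$
This is arcsine aging with parameter $\alpha$.

The same first-step argument, with right side $\Psi_i(1)\delta_i$ in (5.3), shows that the label of $Y_{N(\zeta)}$ has limit law $m'_i=g_i\Psi_i(1)$, where $g$ is evaluated at $\theta=1$. Explicitly,
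$$m'-m=\tfrac{2\varepsilon}5\,(0,1,-1).$$

Suppose that a time change of the clock converges to a nonzero subordinator. Lemma 2.3 gives $\sum_im'_ik_i=\sum_im_ik_i$, so $k_2=k_3$ for all $\theta,\sigma$. The third row of (5.3) then gives $k_3=(\sigma/\theta)^\alpha$, and (5.4) gives the same value for $k_1$. The first row becomes $\Psi_1(\sigma)=(\sigma/\theta)^\alpha\Psi_1(\theta)$, which is false. ∎

**Proof of (c).** Let $\eta_n$ be the measure associated with a single label and $\Psi=\sigma^\alpha$. We unfold this complete graph into a tree. For each word $(\lambda_1,\dots,\lambda_{n^2})$ in the support of $\eta_n$, attach to a root a path whose vertices carry these rates. Give its first edge conductance $\prod_j\eta_n(\lambda_j)$, and multiply the conductance by $n^3$ at each further edge.

Started from the root, the jump chain runs along one path without backtracking, with probability $1-O(1/n)$. Up to this error, the first $n^2$ rates are i.i.d. with law $\eta_n$. So $S_n$, with $a_n=n$, converges to the $\alpha$-stable subordinator.

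Along the path, $v_1(Y_{k-1})\ge\frac12V_1(Y_k)$ for $k\ge2$. Since $n\eta_n((0,1])$ has a positive limit, $\max_{k<n}v_1(Y_k)$ does not tend to zero. As $T_n$ is tight, (2.3) fails. By Lemma 2.2, so does (R). ∎

**Proof of (d).** The density $\lambda^{\alpha-1}(1+\cos\log\lambda)$ in (5.1) gives a function $\Psi(\sigma)=\sigma^\alpha\varpi(\log\sigma)$, where $\varpi(y)=b_0+b_1\cos(y+y_0)$ is positive and not constant.

Let $I$ be an evenly spaced subset of $[0,2\pi)$ with no edges, and put $\Psi_y(\sigma)=\Psi(e^y\sigma)/\Psi(e^y)$ for $y\in I$. In the limit, $\gamma_n^r$ gives the label $y$ a weight proportional to $\Psi_y(r)$. These weights are equal when $r\in e^{2\pi\mathbb Z}$. If the mesh of $I$ tends to zero slowly enough, then for all such $r$ the correlation function converges to $\frac1{2\pi}\int_0^{2\pi}\mathcal C_{\Psi_y}\,dy$. This function is continuous, and its transform is
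$$\Big(\frac\sigma\theta\Big)^\alpha\,\frac1{2\pi}\int_0^{2\pi}\frac{\varpi(y+\log(\sigma/\theta))}{\varpi(y)}\,dy .$$
The transform depends only on $\sigma/\theta$, so aging is normal.

The averaged factor is bounded. So if the transform were $\int(\sigma/\theta)^\beta\,w(d\beta)$, we would have $w=\delta_\alpha$, and the factor would equal one. By Jensen's inequality, it exceeds one at $\sigma/\theta=e^\pi$.

Finally, for fixed $n$ the transforms depend continuously on the conductances. We may therefore connect the graph by sufficiently weak edges without changing the limit. ∎

**Remark.** Theorem 1.2(ii) also fails for bounded $\Phi$. Let $J_n$ be the simple random walk on a path with four vertices, with holding rates $n,1,2,n$, and let $c_n=1$. The measure $\gamma_n^1$ concentrates on the two middle vertices, and the successive visits to them are i.i.d. and uniform. So $\mathcal C_n^{\gamma_n^1}\to\mathcal C_\Phi$, with $\Phi$ proportional to $\frac\sigma{\sigma+1}+\frac\sigma{\sigma+2}$. But (R) already fails at $k=1$.
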